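\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ub}{\underline{\beta}}

\begin{document}

\title{Global solutions to continuous fragmentation-coagulation equations
with vanishing diffusion: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider particles that diffuse in $\R^d$, break up and coalesce. The diffusion rate
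decays like a power of the particle size, and the two reaction rates are unbounded.
Shindin recently proved that, under conditions on the exponents, non-negative classical
solutions exist for all time, in every dimension and for arbitrarily large data.
We give a short self-contained proof of this theorem under weaker hypotheses.
Its main step is a uniform bound for the number density. The bound follows from the heat kernel
comparison of Hammond and Rezakhanlou and H\"older's inequality, and it replaces the
bootstrap of the original argument.
\end{abstract}

\section{Introduction}\label{sec1}

The subject of this note is the equation
\begin{subequations}\label{eq:main}
\begin{equation}
u_t=\cA u+\cB u+\cC(u,u),\qquad u(0)=u_0,
\end{equation}
for the density $u(x,\xi,t)$ of particles of size $\xi\in\R_+:=(0,\infty)$ at the point
$x\in\R^d$, $d\ge1$. Here
\begin{align}
[\cA u](x,\xi)&:=\alpha(\xi)\Delta_x u(x,\xi),\\
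\cB u&:=\cB^+u-\beta u,\qquad
[\cB^+u](x,\xi):=\int_\xi^\infty\gamma(\xi,\eta)\beta(x,\eta)u(x,\eta)\,d\eta,\\
\nonumber
\cC(u,u)(x,\xi)&:=\tfrac12\int_0^\xi\varkappa(x,\eta,\xi-\eta)u(x,\eta)u(x,\xi-\eta)\,d\eta\\
&\qquad-u(x,\xi)\int_0^\infty\varkappa(x,\xi,\eta)u(x,\eta)\,d\eta,
\end{align}
\end{subequations}
and $\cC(u,v)$ is the associated symmetric bilinear map. The three operators account for
diffusion, fragmentation and coagulation. Each preserves the total mass
$\iint\xi u\,d\xi\,dx$. Coagulation, however, multiplies densities at the same point $x$,
and a bound on the mass does not control such products.

The theory without diffusion is presented in \cite{BLL}. For \eqref{eq:main} with
bounded rates and uniformly elliptic diffusion, Amann \cite{Am} and Amann and Walker \cite{AW}
constructed local strong solutions, which are global when $d=1$ or when $\alpha$ does
not depend on the size. Lauren\c{c}ot and Mischler \cite{LM} obtained global weak solutions
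under structural conditions on the kernels. For the discrete coagulation equation, Hammond and
Rezakhanlou \cite{HR} found that a non-increasing diffusion rate leads to pointwise bounds
on moments. Related estimates for continuous sizes are due to Rezakhanlou \cite{Re}, who
includes fragmentation, and to Norris \cite{No}. For recent work on discrete models with
non-degenerate diffusion, see \cite{Bo}.

Shindin \cite{Sh} treats vanishing diffusion together with unbounded reaction rates, in the
regime where fragmentation dominates. The main theorem of that paper,
\cite[Theorem~2.3]{Sh}, says that for power rates the non-negative classical solutions of
\eqref{eq:main} are global. Its proof climbs from $L^1$ to $L^p$ through a chain of
estimates, each of which trades part of a moment for some integrability. The high moments are
then estimated in $L^p$ and in $L^1$ in turn. The underlying local theory uses fractional
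maximal functions, complex interpolation, semigroups in several Lebesgue spaces and,
for positivity, a non-autonomous evolution family.

We prove that theorem, and the local theory it requires, by working with the supremum of the
number density $\int u\,d\xi$. This shortens the argument in three places.
\begin{itemize}
\item The chain of estimates becomes one sublinear inequality $N\le C+CN^{1-1/q}$
(Lemma~\ref{lm:key}). We use it for two weights, with a moment estimate in between.
\item The only spatial smoothing we need is into $L^\infty$. It follows from an elementary
kernel bound (Lemma~\ref{lm:smooth}), and the local theory runs with a single semigroup.
\item Positivity follows by integrating the equation over the set $\{u<0\}$.
\end{itemize}
In addition, a short averaging argument (Lemma~\ref{lm:sub}) removes the $p$-dependent lower
bound that \cite{Sh} imposes on the moment exponent. The local results of \cite{Sh} also cover
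$x$-dependent diffusion matrices. These are excluded from its global theorem and we do not
treat them, which accounts for part of the saving in Section~\ref{sec3}.

Several ingredients are borrowed. The function spaces and the duality argument of
Lemma~\ref{lm:max} are from \cite{Sh}. The heat kernel comparison that disposes of coagulation in
Lemma~\ref{lm:key} goes back to \cite{HR} (see also \cite[Lemma~7.1]{Ha}), and we use it
with the fragmentation loss included, as \cite{Sh} does. Passing between $L^1$ and
$L^\infty$ bounds on moments is also a theme of \cite{HR}. Absorbing coagulation into
fragmentation in a moment estimate is familiar from the homogeneous theory \cite{Ba,BLL}. The
domination of a Neumann series in Section~\ref{sec3.3} follows Arendt and Rhandi \cite{AR},
and the existence and uniqueness arguments of Section~\ref{sec4} follow \cite{We,BC}.

Section~\ref{sec2} contains the hypotheses and the statements. Sections~\ref{sec3}
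and~\ref{sec4} treat the linear problem and the local theory. Global existence is proved in
Section~\ref{sec5}, and Section~\ref{sec6} comments on the scope of the argument.

\section{Assumptions and main results}\label{sec2}

\subsection{Notation}\label{sec2.1}

The constant $C$ may change at each occurrence, $f\approx g$ means $C^{-1}g\le f\le Cg$, and
$q'$ is the exponent conjugate to $q$. We write $\wedge$, $\vee$ for minimum and maximum, and
$u_\pm:=(\pm u)\vee0$. Convolutions act in $x$ only. For a weight $w$ on $\R_+$ and
$1\le q\le\infty$, the space $X^q_w$ is defined by the norm
\[
\|u\|_{X^q_w}:=\Bigl\|\int_0^\infty w(\xi)|u(\cdot,\xi)|\,d\xi\Bigr\|_{L^q(\R^d)}.
\]
We put $w_k(\xi):=1+\xi^k$ and $X^q_k:=X^q_{w_k}$. Thus $\|u\|_{X^1_\xi}$ is the mass, and
$\|u\|_{X^\infty_0}$ is twice the supremum of the number density. With $\ub$ as in
\eqref{eq:beta} below, let
\[
Y^p_\ell:=X^1_\ell\cap X^p_\ell,\qquad
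D^p_\ell:=\{u\in Y^p_\ell \mid \ub u,\ \cA u\in Y^p_\ell\},
\]
the Laplacian being distributional. When $p$ and $\ell$ are fixed, we call these spaces
$Y$ and $D$, write $\|\cdot\|$ for the norm of $Y$, and set
$\|u\|_D:=\|u\|+\|\ub u\|+\|\cA u\|$. A \emph{classical solution} on $[0,T)$ is a function
\[
u\in C([0,T),Y)\cap C^1((0,T),Y)\cap C((0,T),D)
\]
that satisfies \eqref{eq:main}. Functions are real, except in resolvent estimates.

\subsection{Assumptions}\label{sec2.2}

All coefficients are measurable, and \eqref{eq:alpha}--\eqref{eq:kappa} are assumed throughout.

\subsubsection{The diffusion operator}
For some $\theta_\alpha>0$,
\begin{equation}\label{eq:alpha}
\alpha\ \text{is non-increasing},\qquad \alpha(\xi)^{d/2}\approx(1+\xi)^{-\theta_\alpha}.
\end{equation}

\subsubsection{The fragmentation operator}
For some $\theta_\beta>0$ and $C_\beta\ge1$,
\begin{equation}\label{eq:beta}
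\ub(\xi)\le\beta(x,\xi)\le C_\beta\ub(\xi),\qquad
\ub\ \text{is non-decreasing},\qquad \ub(\xi)\approx(1+\xi)^{\theta_\beta}.
\end{equation}
The kernel $\gamma$ is non-negative. For $k\ge0$ we put
\begin{gather*}
n_k(\eta):=\int_0^\eta\xi^k\gamma(\xi,\eta)\,d\xi,\qquad
\sigma_k:=\limsup_{\eta\to\infty}\eta^{-k}n_k(\eta),\\
\bar\ell_0:=\inf\{k\ge0\mid n_0/w_k\ \text{is bounded on }\R_+\},\qquad
\bar\ell_1:=\inf\{k\ge0\mid\sigma_k<\infty\}.
\end{gather*}
Note that $\sigma_k$ is non-increasing in $k$. We require
\begin{equation}\label{eq:gamma}
n_1(\eta)=\eta,\qquad \bar\ell_0<\infty,\qquad \sigma_{k_0}<1\ \text{ for some }k_0>1.
\end{equation}

\subsubsection{The coagulation operator}
For some $0<\rho<1$,
\begin{equation}\label{eq:kappa}
0\le\varkappa(x,\xi,\eta)=\varkappa(x,\eta,\xi)\le
c_\varkappa\bigl[\ub^\rho(\xi)+\ub^\rho(\eta)\bigr].
\end{equation}

\subsection{Main results}\label{sec2.3}

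The first two theorems supply the local theory. In the smoothing estimates, the usual
exponent $d/2$ is replaced by
\[
\mu:=\frac d2+\frac{\theta_\alpha}{\theta_\beta}.
\]

\begin{theorem}\label{th:lin}
Let $1<p<\infty$ and $\ell>1\vee\bar\ell_0$. Then $\cL:=\cA+\cB$, with domain $D$, generates
an analytic $C_0$-semigroup in $Y$, and its graph norm is equivalent to $\|\cdot\|_D$.
\end{theorem}

\begin{theorem}\label{th:loc}
Let
\begin{equation}\label{eq:p}
1<p<\infty,\qquad \rho+\frac\mu p<1,\qquad \ell>1\vee\bar\ell_0.
\end{equation}
\begin{itemize}
\item[(i)] For each $u_0\in Y$, problem \eqref{eq:main} has a unique maximal classical
solution, defined on $[0,T_{\max})$. Data in a ball of $Y$ have a common interval of
existence $[0,T]$, on which $u_0\mapsto u\in C([0,T],Y)$ is Lipschitz.
\item[(ii)] If $T_{\max}<\infty$, then $\limsup_{t\to T_{\max}}\|u(t)\|_{X^\infty_0}=\infty$.
\item[(iii)] If $u_0\ge0$, then $u(t)\ge0$ and $\|u(t)\|_{X^1_\xi}=\|u_0\|_{X^1_\xi}$ for
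$t<T_{\max}$.
\end{itemize}
\end{theorem}

The third is the main theorem.

\begin{theorem}\label{th:glob}
Assume \eqref{eq:p} and
\begin{equation}\label{eq:glob}
\bar\ell_1+(1\vee\mu)\,\theta_\beta<1.
\end{equation}
Then $T_{\max}=\infty$ for every non-negative $u_0\in Y^p_\ell$.
\end{theorem}

\begin{remark}\label{rm:compare}
Theorem~\ref{th:glob} contains \cite[Theorem~2.3]{Sh}. The hypotheses of that theorem include
\eqref{eq:alpha}--\eqref{eq:kappa}, with the stronger requirement $\inf_k\sigma_k=0$. They
also include $2\le p<\infty$ and $\ell>\bar\ell_0\vee\ell_{2p}$ for a threshold
$\ell_{2p}>1$, and, for some $0<\delta<1$,
\[
\inf_\xi\alpha^\delta\ub^{1-\delta}>0,\qquad
p>\frac{d}{2(1-\rho)\delta},\qquad
\theta_\beta<\frac{2\delta(1-\bar\ell_1)p'}{d+2\delta p'}.
\]
With $m:=d/(2\delta)$, these three conditions read
\[
m\ge\mu,\qquad \rho+\frac mp<1,\qquad \bar\ell_1+\Bigl(1+\frac m{p'}\Bigr)\theta_\beta<1.
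\]
Hence \eqref{eq:p} holds. Since $1+m/p'=m+(1-m/p)>1\vee\mu$, so does \eqref{eq:glob}.
The classical solutions of \cite{Sh} belong to our class, so they coincide with ours by
uniqueness. We do not use the further conditions
$\theta_\alpha<\theta_\beta\wedge(\bar\ell_1+(1-\rho)\theta_\beta)$ and
$\theta_\beta<1-\bar\ell_0$ of \cite{Sh}.

We have written two hypotheses in the form in which \cite{Sh} uses them. The lower bound in
\eqref{eq:beta} is printed there for $\|\beta(\cdot,\xi)\|_{L^\infty}$, but is applied
pointwise in $x$ \cite[Lemma~3.4 and Section~5]{Sh}. Also, $\bar\ell_0$ is defined there by
the growth of $n_0$ at infinity, and boundedness of $n_0$ on bounded intervals is used tacitly
\cite[Section~3.3]{Sh}. Without it, $\cB^+$ would not map $D$ into $Y$.
\end{remark}

\section{The diffusion-fragmentation process}\label{sec3}

In this section $1<p<\infty$ and $\ell>1\vee\bar\ell_0$.

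\subsection{The scalar diffusion}\label{sec3.1}

Let $G_s(x):=(4\pi s)^{-d/2}e^{-|x|^2/4s}$ and $P_sg:=G_s*g$. The generator of $P_s$ in
$L^1(\R^d)$ is $\Delta$, with domain $\{g\in L^1\mid\Delta g\in L^1\}$. For real $g$ in this
domain,
\begin{equation}\label{eq:kato}
\int_{\R^d}\Delta g\,dx=0,\qquad \int_{\{g<0\}}\Delta g\,dx\ge0.
\end{equation}
Indeed, $\int(P_sg-g)=0$ and $\int_{\{g<0\}}(P_sg-g)\ge\int(g_--P_sg_-)=0$; divide by $s$ and
let $s\to0$.

\begin{lemma}\label{lm:max}
Let $K(x,\xi)\ge0$ be a non-increasing function of $|x|$ with $\int K(x,\xi)\,dx\le1$ for
each $\xi$. Then $\|K*f\|\le C\|f\|$, where $C$ depends only on $d$ and $p$.
\end{lemma}

\begin{proof}
The Hardy--Littlewood maximal operator $\cM$ satisfies $K(\cdot,\xi)*v\le\cM v$ for $v\ge0$,
and it is bounded on $L^{p'}$ and on $L^\infty$ \cite[Sections~I.1 and~III.2.2]{St}.
By Fubini's theorem,
\[
\iint v\,w_\ell\,|K*f|\,d\xi\,dx\le\iint(\cM v)\,w_\ell\,|f|\,d\xi\,dx .
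\]
Take the supremum over $v\ge0$ in the unit ball of each of these two spaces.
\end{proof}

\subsection{The loss-diffusion semigroup}\label{sec3.2}

Put
\[
S(t)f:=\Gamma_t*f,\qquad \Gamma_t(x,\xi):=e^{-t\ub(\xi)}G_{t\alpha(\xi)}(x).
\]
This is a positive $C_0$-semigroup in $X^1_\ell$. Its generator agrees with $\cA-\ub$ on $D$,
because for $u\in D$ and almost every $\xi$,
\begin{equation}\label{eq:S}
u=S(t)u+\int_0^tS(\tau)(\ub-\cA)u\,d\tau .
\end{equation}
By Lemma~\ref{lm:max}, $S(t)$ is bounded on $Y$ uniformly in $t$. The same holds on $D$, as
$S(t)$ commutes with $\cA$ and $\ub$.

\begin{lemma}\label{lm:smooth}
For every weight $w$, every $1<q<\infty$ and all $t>0$,
\begin{equation}\label{eq:smooth}
\|S(t)f\|_{X^\infty_w}\le Ct^{-\mu/q}\|f\|_{X^q_w}.
\end{equation}
If $p>\mu$, then for all $u\in D$ and $t>0$,
\begin{equation}\label{eq:embed}
t^\rho\|\ub^\rho u\|+t^{\mu/p}\|u\|_{X^\infty_\ell}\le C\bigl(\|u\|+t\|u\|_D\bigr).
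\end{equation}
\end{lemma}

\begin{proof}
We have $G_s(x)\le C|x|^{-d}$ for all $s>0$, and
$\alpha^{-d/2}e^{-t\ub}\le C\ub^{\theta_\alpha/\theta_\beta}e^{-t\ub}
\le Ct^{-\theta_\alpha/\theta_\beta}$. Hence
\[
\Gamma_t(x,\xi)\le CH_t(x),\qquad H_t(x):=t^{-\mu}\wedge|x|^{-d}.
\]
As $H_t$ does not depend on $\xi$, it follows that
$\int w|S(t)f|\,d\xi\le CH_t*\int w|f|\,d\xi$. By scaling,
$\|H_t\|_{L^{q'}}=Ct^{-\mu/q}$, and H\"older's inequality gives \eqref{eq:smooth}.
To bound the first term of \eqref{eq:embed}, use $(t\ub)^\rho\le1+t\ub$. To bound the second,
apply \eqref{eq:smooth} with $q=p$ to \eqref{eq:S}.
\end{proof}

For the resolvent we use the largest loss rate, $\bar\beta:=C_\beta\ub$.

\begin{lemma}\label{lm:res}
For $\Rea\lambda\ge\omega>0$, the operator $\lambda+\bar\beta-\cA:D\to Y$ has a bounded inverse
$R_\lambda$. Moreover, $|R_\lambda f|\le R_\omega|f|$ and
$\|R_\lambda f\|\le C|\lambda|^{-1}\|f\|$.
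\end{lemma}

\begin{proof}
Fix $\xi$ and put $z:=\lambda+\bar\beta(\xi)$. The inverse of $z-\alpha\Delta$ in $L^1(\R^d)$
is convolution with $\int_0^\infty e^{-tz}G_{t\alpha}\,dt$, which gives the pointwise bound.
Rotate the path to $t=se^{\mp i\pi/4}$, $s>0$, according as $\pm\Ima z\ge0$. The modulus of
the kernel is then at most
\[
2^{d/4}\int_0^\infty e^{-s|z|/\sqrt2}\,G_{\sqrt2s\alpha}\,ds ,
\]
a non-increasing function of $|x|$ with integral $C/|z|$. Since
$|z|\ge|\lambda|\vee\bar\beta$, Lemma~\ref{lm:max} bounds $\lambda R_\lambda$ and
$\bar\beta R_\lambda$ on $Y$, and therefore also
$\cA R_\lambda=(\lambda+\bar\beta)R_\lambda-I$.
\end{proof}

\subsection{The diffusion-fragmentation semigroup}\label{sec3.3}

We first record the standard fact that fragmentation dissipates high moments.

\begin{lemma}\label{lm:diss}
For each $k>1\vee\bar\ell_0$ there are $0<\varepsilon<\frac12$ and $\omega>0$ such that
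\begin{equation}\label{eq:diss}
\beta(x,\eta)\int_0^\eta w_k(\xi)\gamma(\xi,\eta)\,d\xi
\le\bigl[(1-2\varepsilon)\beta(x,\eta)+\omega\bigr]w_k(\eta).
\end{equation}
In particular, $\|\cB^+u\|\le C\|\ub u\|$.
\end{lemma}

\begin{proof}
We have $\sigma_k<1$. This is clear for $k\ge k_0$. For $1<k<k_0$, Jensen's inequality for the
probability measure $\eta^{-1}\xi\gamma(\xi,\eta)\,d\xi$ gives
$\sigma_k\le\sigma_{k_0}^{(k-1)/(k_0-1)}$. Since $n_0(\eta)=o(\eta^k)$, the integral in
\eqref{eq:diss} is at most $(1-2\varepsilon)w_k(\eta)$ for some $\varepsilon$ and all large
$\eta$. For the remaining $\eta$ it is at most $n_0(\eta)w_k(\eta)$, and $\beta n_0$ is bounded.
\end{proof}

In the next lemma we average in $x$ with a kernel that increases with the size. Replacing a
particle by its fragments can only decrease such a kernel, so \eqref{eq:diss} survives the
averaging with the same constants.

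\begin{lemma}\label{lm:sub}
There are $\omega,C>0$ such that $\|\ub u\|\le C\|f\|$ whenever $u\in D$ and $f\in Y$ are
non-negative and $(\omega-\cL)u\le f$.
\end{lemma}

\begin{proof}
The function $h:=\alpha/\ub$ is non-increasing and comparable to a negative power of
$1+\xi$. So we can choose $0<a<1$ and $k>1\vee\bar\ell_0$ with $w_kh^{-a}\approx w_\ell$.
Take $\varepsilon$ and $\omega$ from \eqref{eq:diss} for this $k$, and define
\[
Q_\xi:=\int_0^\infty\bigl(h(\xi)+\varepsilon s\bigr)^{-1-a}P_s\,ds,\qquad
Jv:=\int_0^\infty w_k(\xi)\,Q_\xi v(\cdot,\xi)\,d\xi .
\]
The kernel of $Q_\xi$ has integral $h^{-a}/(\varepsilon a)$. By Lemma~\ref{lm:max}, the positive
operator $J$ is therefore bounded from $Y$ to $L^1\cap L^p$.

Since $Q_\xi\le Q_\eta$ for $\xi\le\eta$, Fubini's theorem and \eqref{eq:diss} give
\[
J\cB^+u\le J\bigl[(1-2\varepsilon)\beta u+\omega u\bigr].
\]
For $g:=u(\cdot,\xi)\ge0$ we have $P_s\Delta g=\partial_sP_sg$. Integrating by parts in $s$,
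\[
-hQ_\xi\Delta g=h^{-a}g-\varepsilon(1+a)\int_0^\infty h\,(h+\varepsilon s)^{-2-a}P_sg\,ds
\ge h^{-a}g-2\varepsilon Q_\xi g .
\]
Multiply by $w_k\ub$, integrate in $\xi$ and use $\ub\le\beta$ to get
\[
-J\cA u\ge\int_0^\infty w_kh^{-a}\ub u\,d\xi-2\varepsilon J[\beta u].
\]
Together, these bounds yield
$\int w_kh^{-a}\ub u\,d\xi\le J(\omega-\cL)u\le Jf$. Now take the norm in $L^1\cap L^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lin}]
(a) Write $\cL=\cA-\bar\beta+\cK$, where $\cK:=\bar\beta-\beta+\cB^+$ is positive and
$\|\cK u\|\le C\|\ub u\|$. Take $\omega$ from Lemma~\ref{lm:sub} and consider the series
\begin{equation}\label{eq:neumann}
u:=\sum_{j\ge0}R_\lambda(\cK R_\lambda)^jf,\qquad f\in Y,\quad\Rea\lambda\ge\omega .
\end{equation}
If $\lambda=\omega$ and $f\ge0$, the partial sums $u_n\in D$ are non-negative and satisfy
$(\omega-\cL)u_n=f-(\cK R_\omega)^{n+1}f\le f$. By Lemma~\ref{lm:sub} and monotone
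convergence, the series converges in the norm $\|\ub\,\cdot\|$, and $\|\ub u\|\le C\|f\|$.
The same is true for all $\lambda$ and $f$, since each term is dominated by the
corresponding term for $\omega$ and $|f|$.

(b) The sum satisfies $u=R_\lambda(f+\cK u)$. Thus $(\lambda-\cL)u=f$, and by
Lemma~\ref{lm:res},
\[
\|u\|_D\le C_\lambda\|f\|,\qquad\|u\|\le C|\lambda|^{-1}\|f\|.
\]
Also, $\lambda-\cL$ is injective. If $(\lambda-\cL)v=0$, then
$v=R_\lambda(\cK R_\lambda)^j\cK v$ for every $j$, and this tends to zero because
\eqref{eq:neumann} converges for $f=\cK v$. Truncation in $\xi$ and mollification in $x$ show
that $D$ is dense in $Y$. Finally, a densely defined operator whose resolvent exists and is
$O(|\lambda|^{-1})$ on a right half-plane generates an analytic $C_0$-semigroup
\cite[Section~2.1]{Lu}.
\end{proof}

\section{The local well-posedness}\label{sec4}

This section proves Theorem~\ref{th:loc}. We assume \eqref{eq:p} and put $\nu:=\mu/p$, so that
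$\rho+\nu<1$.

\subsection{Auxiliary estimates}\label{sec4.1}

By analyticity and \eqref{eq:embed}, on bounded time intervals we have
\begin{equation}\label{eq:L}
\|e^{t\cL}f\|+t^\rho\|\ub^\rho e^{t\cL}f\|+t^\nu\|e^{t\cL}f\|_{X^\infty_0}\le C\|f\|.
\end{equation}
For $\eta\le\xi$, condition \eqref{eq:kappa} gives
$w_\ell(\xi+\eta)\varkappa(x,\xi,\eta)\le Cw_\ell(\xi)\ub^\rho(\xi)$. Hence
\begin{equation}\label{eq:C}
\|\cC(u,v)\|\le C\bigl(\|\ub^\rho u\|\,\|v\|_{X^\infty_0}+\|u\|_{X^\infty_0}\|\ub^\rho v\|\bigr).
\end{equation}
The same bound justifies, for $u\in D$ and $|\phi|\le Cw_\ell$, the usual identity
\begin{equation}\label{eq:weak}
\int_0^\infty\phi\,\cC(u,u)\,d\xi=\iint_{\eta<\xi}
\bigl[\phi(\xi+\eta)-\phi(\xi)-\phi(\eta)\bigr]\varkappa\,u(x,\xi)u(x,\eta)\,d\eta\,d\xi .
\end{equation}

Let $E$ be the Banach space with norm $\|\ub^\rho u\|+\|u\|_{X^\infty_0}$, and let
$\vartheta:=\rho\vee\nu$. Choosing $t=\|u\|/\|u\|_D$ in \eqref{eq:embed} gives
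$\|u\|_E\le C\|u\|^{1-\vartheta}\|u\|_D^\vartheta$. For any analytic $C_0$-semigroup and any
intermediate space with this property, the function
$v(t):=\int_0^te^{(t-\tau)\cL}f(\tau)\,d\tau$ has the following regularity
\cite[Proposition~4.2.1 and Theorem~4.3.1]{Lu}:
\begin{itemize}
\item[(R1)] if $f\in L^\infty((0,T),Y)$, then $v\in C^{1-\vartheta}([0,T],E)$;
\item[(R2)] if $f:[0,T]\to Y$ is H\"older continuous, then
$v\in C^1((0,T],Y)\cap C((0,T],D)$ and $v_t=\cL v+f$.
\end{itemize}

\subsection{Mild solutions}\label{sec4.2}

Let $F(u)$ stand for either $\cC(u,u)$ or $\cC(u_+,u_+)$. The second choice will be used for
positivity. For $T\le1$, let $Z_T$ be the space of $u\in C([0,T],Y)\cap C((0,T],E)$ with
\[
\|u\|_{Z_T}:=\sup_{0<t\le T}
\bigl(\|u(t)\|+t^\rho\|\ub^\rho u(t)\|+t^\nu\|u(t)\|_{X^\infty_0}\bigr)<\infty .
\]
A \emph{mild solution} is a fixed point in $Z_T$ of
\[
\Phi[u](t):=e^{t\cL}u_0+\int_0^te^{(t-\tau)\cL}F(u(\tau))\,d\tau .
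\]
By \eqref{eq:C},
\[
\|F(u(\tau))-F(v(\tau))\|\le C\tau^{-\rho-\nu}
\bigl(\|u\|_{Z_T}+\|v\|_{Z_T}\bigr)\|u-v\|_{Z_T}.
\]
In particular, $F(u)$ is integrable in $Y$ and bounded away from $\tau=0$. Thus
$\Phi[u]\in C([0,T],Y)$, and (R1), applied from a positive initial time, shows that
$\Phi[u]:(0,T]\to E$ is locally H\"older continuous. Now use \eqref{eq:L} and the identity
$t^s\int_0^t(t-\tau)^{-s}\tau^{-\rho-\nu}d\tau=C_st^{1-\rho-\nu}$ for $s\in\{0,\rho,\nu\}$.
They give $\|\Phi[0]\|_{Z_T}\le C_1\|u_0\|$ and
\[
\|\Phi[u]-\Phi[v]\|_{Z_T}\le CT^{1-\rho-\nu}
\bigl(\|u\|_{Z_T}+\|v\|_{Z_T}\bigr)\|u-v\|_{Z_T}.
\]
If $\|u_0\|\le R$ and $T=T(R)$ is small, $\Phi$ is a $\frac12$-contraction of the ball of
radius $2C_1R$. Its fixed point is a Lipschitz function of $u_0$. The last estimate also shows
that any two mild solutions with the same datum agree near $t=0$. Restarting at the end of the
interval of agreement, we see that they agree wherever both are defined.

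\subsection{Regularity and continuation}\label{sec4.3}

If $u$ is a mild solution, then $F(u):(0,T]\to Y$ is locally H\"older continuous by
\eqref{eq:C}. By (R2), $u$ is a classical solution of $u_t=\cL u+F(u)$.

\begin{proof}[Proof of Theorem~\ref{th:loc}(i) and (ii)]
(a) For (i), only uniqueness remains. Let $v$ be a classical solution. For $s>0$, the function
$v(s+\cdot)$ is continuous in $D\subset E$, so it is the mild solution with datum $v(s)$.
Let $s\to0$. The Lipschitz dependence on the data shows that, for small times, $v$ is the mild
solution with datum $v(0)$. Restarting gives uniqueness for all times.

(b) Suppose that $T_{\max}<\infty$ and that $\|u(t)\|_{X^\infty_0}$ is bounded near
$T_{\max}$. After a shift in time, we may assume that it is bounded on $[0,T_{\max})$ and that
$u\in C([0,T_{\max}),D)$. By \eqref{eq:L} and \eqref{eq:C}, the continuous function
$y(t):=\|\ub^\rho u(t)\|$ satisfies
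\[
y(t)\le C+C\int_0^t(t-\tau)^{-\rho}y(\tau)\,d\tau .
\]
Choose $\lambda>0$ with $C\int_0^\infty\tau^{-\rho}e^{-\lambda\tau}d\tau\le\frac12$. Taking
suprema over compact intervals gives $e^{-\lambda t}y(t)\le2C$. Thus $\|u(t)\|$ stays bounded,
and (i) extends $u$ beyond $T_{\max}$, a contradiction.
\end{proof}

\subsection{Positivity and mass conservation}\label{sec4.4}

\begin{proof}[Proof of Theorem~\ref{th:loc}(iii)]
Since $n_1(\eta)=\eta$, we have $\int\xi\,\cB v\,d\xi=0$ whenever $\ub v\in Y$.
Let $u$ be the local solution of $u_t=\cL u+\cC(u_+,u_+)$ with datum $u_0\ge0$. On the set
$\{u<0\}$ we have $\cC(u_+,u_+)\ge0$ and $\cB u\ge\beta u_--\cB^+u_-$. Using
\eqref{eq:kato} for the diffusion term, we find that the locally absolutely continuous
function $\|u_-(t)\|_{X^1_\xi}$ satisfies, for almost every $t>0$,
\[
\frac d{dt}\|u_-\|_{X^1_\xi}=-\iint_{\{u<0\}}\xi u_t\,d\xi\,dx
\le\iint\xi\,\cB u_-\,d\xi\,dx=0 .
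\]
It is continuous and vanishes at $t=0$, so $u\ge0$. Hence $u$ is the solution of
\eqref{eq:main}, and restarting gives positivity up to $T_{\max}$. Finally, multiply
\eqref{eq:main} by $\xi$ and integrate. By \eqref{eq:kato} and \eqref{eq:weak}, the mass is
constant.
\end{proof}

\section{Global solutions}\label{sec5}

By Theorem~\ref{th:loc}(ii), it is enough to bound the number density. The next lemma turns an
$L^1$ bound for one moment into an $L^\infty$ bound for another.

\begin{lemma}\label{lm:key}
Assume \eqref{eq:p}. Let $u\in C([0,T),D)$ be a non-negative classical solution with
$T<\infty$, and let $1\vee\mu<q<\infty$. Let $0<w\le Cw_\ell$ be a weight such that
$w/(\xi\alpha^{d/2})$ is non-increasing, and put
\[
z(\eta):=w(\eta)\Bigl(\frac{\ub(\eta)}{w(\eta)}\int_0^\eta w(\xi)\gamma(\xi,\eta)\,d\xi\Bigr)^q .
\]
If $u$ is bounded in $X^1_z$ on $[0,T)$, then it is bounded in $X^\infty_w$ on $[0,T)$.
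\end{lemma}

\begin{proof}
(a) Since $(\beta-\ub)u\ge0$, Duhamel's formula gives
\begin{equation}\label{eq:duh}
u(t)\le S(t)u(0)+\int_0^tS(t-\tau)\bigl[\cB^+u+\cC(u,u)\bigr](\tau)\,d\tau .
\end{equation}
For fixed $s$ and $x$, the function
\begin{equation}\label{eq:mono}
\alpha(\xi)^{d/2}\Gamma_s(x,\xi)
=(4\pi s)^{-d/2}\exp\Bigl(-s\ub(\xi)-\frac{|x|^2}{4s\alpha(\xi)}\Bigr)
\end{equation}
is non-increasing in $\xi$. So if $\phi(\xi):=w(\xi)\Gamma_s(x-y,\xi)$, then $\phi(\xi)/\xi$ is
non-increasing, and hence $\phi(\xi+\eta)\le\phi(\xi)+\phi(\eta)$. Apply \eqref{eq:weak} at
the point $y$ and integrate in $y$. This gives
\[
\int_0^\infty w\,S(s)\cC(u,u)\,d\xi\le0 .
\]
Thus coagulation can be dropped when we integrate \eqref{eq:duh} against $w$. The term
$S(t)u(0)$ is bounded in $D\subset X^\infty_\ell$, so \eqref{eq:smooth} yields
\begin{equation}\label{eq:apriori}
\|u(t)\|_{X^\infty_w}\le C+C\int_0^t(t-\tau)^{-\mu/q}\|\cB^+u(\tau)\|_{X^q_w}\,d\tau .
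\end{equation}

(b) By Fubini's theorem and H\"older's inequality for the measure $wu\,d\eta$,
\[
\int_0^\infty w\,\cB^+u\,d\xi\le C_\beta\int_0^\infty\Bigl(\frac zw\Bigr)^{1/q}wu\,d\eta
\le C_\beta\Bigl(\int_0^\infty zu\,d\eta\Bigr)^{1/q}\Bigl(\int_0^\infty wu\,d\eta\Bigr)^{1-1/q}.
\]
Therefore $\|\cB^+u\|_{X^q_w}\le C_\beta\|u\|_{X^1_z}^{1/q}\|u\|_{X^\infty_w}^{1-1/q}$. The
quantity $N(t):=\sup_{\tau\le t}\|u(\tau)\|_{X^\infty_w}$ is finite for $t<T$, because $u$ is
continuous in $D$. Since $\mu<q$, estimate \eqref{eq:apriori} becomes
\[
N(t)\le C+CN(t)^{1-1/q},
\]
with $C$ independent of $t<T$. Hence $N$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:glob}]
By \eqref{eq:glob}, we can fix $q>1\vee\mu$ such that $r:=1-q\theta_\beta>\bar\ell_1$. Then
$\theta_\alpha<\mu\theta_\beta<q\theta_\beta<1$.

(a) \emph{Reduction to large $\ell$.} At any time $0<t_0<T_{\max}$ we have
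$u(t_0)\in D^p_\ell\subset Y^p_{\ell+\theta_\beta}$. A global classical solution in
$Y^p_{\ell+\theta_\beta}$ with datum $u(t_0)$ is also one in $Y^p_\ell$, and by uniqueness it
continues $u$. So the theorem for $\ell+\theta_\beta$ implies the theorem for $\ell$, and we
may assume
\[
\ell>q(\bar\ell_0+\theta_\beta).
\]
Suppose that $T:=T_{\max}<\infty$. After a shift in time, $u\in C([0,T),D)$. All bounds below
are uniform on $[0,T)$.

(b) \emph{The mass controls a low moment in $L^\infty$.} Take
\[
w(\xi):=\xi\,\alpha(\xi)^{d/2}(1+\xi)^{\theta_\alpha-q\theta_\beta}
\approx\xi\,\ub(\xi)^{-q}\approx\xi\wedge\xi^r .
\]
This weight is admissible in Lemma~\ref{lm:key}, as $\theta_\alpha<q\theta_\beta$. It satisfies
$\int_0^\eta w\gamma\,d\xi\le Cw(\eta)$. For large $\eta$ this follows from
$\sigma_r<\infty$, and for the remaining $\eta$ from $n_1(\eta)=\eta$. Hence
$z\le Cw\ub^q\le C\xi$. By conservation of mass and Lemma~\ref{lm:key}, $u$ is bounded in
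$X^\infty_w$. In particular,
\begin{equation}\label{eq:low}
\int_0^\infty(\eta\wedge1)\,u(x,\eta,t)\,d\eta\le C .
\end{equation}

(c) \emph{The low moment controls the high moment in $L^1$.} For $\eta\le\xi$,
\[
\bigl[w_\ell(\xi+\eta)-w_\ell(\xi)\bigr]\varkappa
\le C\xi^{\ell-1}\eta\,\ub^\rho(\xi)\le C(\eta\wedge1)\,w_\ell(\xi)\ub^\rho(\xi).
\]
Integrate \eqref{eq:main} against $w_\ell$, and use \eqref{eq:kato}, \eqref{eq:diss} with
$k=\ell$, \eqref{eq:weak} and \eqref{eq:low}. Since $\rho<1$,
\[
\frac d{dt}\|u\|_{X^1_\ell}
\le\iint\bigl(\omega-2\varepsilon\ub+C\ub^\rho\bigr)w_\ell u\,d\xi\,dx\le C\|u\|_{X^1_\ell}.
\]
So $u$ is bounded in $X^1_\ell$.

(d) \emph{The high moment controls the number density.} Now take
$w(\xi):=\alpha(\xi)^{d/2}(1+\xi)^{\theta_\alpha}\approx1$, which is admissible because
$\theta_\alpha<1$. For this weight, $z\le C(\ub n_0)^q\le Cw_\ell$ by the choice of $\ell$.
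By (c) and Lemma~\ref{lm:key}, $u$ is bounded in $X^\infty_0$. This contradicts
Theorem~\ref{th:loc}(ii), so $T_{\max}=\infty$.
\end{proof}

\section{Conclusion}\label{sec6}

In terms of the rates, the condition for global existence is
\[
\theta_\beta\vee\Bigl(\theta_\alpha+\frac d2\,\theta_\beta\Bigr)<1-\bar\ell_1 .
\]
It involves neither $p$ nor $\rho$, and its range is strictly larger than that of
\cite[Theorem~2.3]{Sh}. For example, take $d=3$, $\gamma(\xi,\eta)=2/\eta$ and
$\alpha(\xi)=(1+\xi)^{-1/3}$, so that $\bar\ell_0=\bar\ell_1=0$ and $\theta_\alpha=\frac12$.
Theorem~\ref{th:glob} then applies for all $0<\theta_\beta<\frac13$ and $\ell>1$, although the
condition $\theta_\alpha<\theta_\beta$ of \cite{Sh} fails. We do not know whether
\eqref{eq:glob} is sharp. Like the original proof, ours depends on the monotonicity of the
explicit kernel \eqref{eq:mono}, and we make no claim for general domains or for
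$x$-dependent diffusion.

\end{document}
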